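\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,mathpazo,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Approaching Optimal Randomized Metric Distortion\\ with Constant-Size Ballots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho^\star$ be the smallest metric distortion of a randomized voting rule that sees every voter's complete ranking. It is known that $2.1126\le\rho^\star\le2.1248$. The best upper bounds come from stable lotteries, which are equilibria of games between a challenger and a sample of candidates. No rule in that family has distortion below $2.1232$, so none is optimal if the lower bound is tight, as conjectured.

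We introduce \emph{random-size stable runoffs}, which draw a short list from an equilibrium distribution and then hold a runoff on the list. Using only the aggregate rankings of sets of $k$ candidates, they have distortion $\rho^\star+\widetilde O(k^{-1/2})$. Randomized $k$-tournament rules therefore converge to the unrestricted optimum, uniformly in the numbers of voters and candidates. We also give a procedure with distortion $\rho^\star+\eps$ that asks $\poly(1/\eps)\,m\log m$ random voters to rank $\widetilde O(\eps^{-2})$ of the $m$ candidates each. For fixed $\eps$, this number of ballots is optimal up to the logarithm.

The proof combines an exchangeability argument with an entropy-regularized potential. It needs neither the value of $\rho^\star$ nor computer assistance. We do not determine that value.
\end{abstract}

\section{Introduction}

A group choosing among many options can seldom ask its members for numerical costs. When the options are numerous, it cannot ask for complete rankings either. The distortion framework measures the welfare lost to such restrictions.

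In the metric model \cite{ABEPS18}, voters and candidates occupy an unknown metric space, and voters prefer nearer candidates. The \emph{distortion} of a rule is the worst-case ratio of the expected average distance from the voters to its winner, to the smallest such average distance for any candidate. The optimum for deterministic rules is $3$ \cite{GHS20}. Write $\rho^\star$ for the optimum for randomized rules. Charikar and Ramakrishnan \cite{CR22} prove that $\rho^\star\ge2.1126$ and conjecture that their bound is tight. The upper bound has fallen from $3$ to $2.753$ \cite{CRWW24}, to $2.5$ \cite{Fra26,Ye26}, to $2.1441$ \cite{Sha26}, and to $2.1248$ \cite{CFH26}.

The last two bounds use stable lotteries. These rules can work with very little information. Shah's rule \cite{Sha26}, for example, needs only the distribution of rankings on each set of $11$ candidates, which makes it an \emph{$11$-tournament rule} in the sense of \cite{CRTW25}. However, both papers prove that their families stop short of the conjectured optimum, at $2.136$ and $2.1232$ respectively. The one method known to attain $\rho^\star$ is to optimize against all metrics consistent with the complete rankings \cite{PS21}.

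To see why complete rankings might be necessary, consider two voters with rankings
\[
e\succ_1 a\succ_1 b\succ_1 f,\qquad f\succ_2 a\succ_2 b\succ_2 e.
\]
If we look only at $a$ and $b$, both voters could be located at $a$, making $b$ infinitely worse. In the full election,
$d(1,b)\le d(1,f)\le d(1,a)+2d(2,a)$, and symmetrically for voter~$2$. So $b$ costs at most three times as much as $a$. Candidates that are never selected can thus rule out metrics, and an optimal lottery may rely on arbitrarily many of them. This leads to our question:

\begin{quote}
\emph{Does optimal distortion require complete rankings, or can it be approached by an equilibrium rule that examines only a few candidates at a time?}
\end{quote}

\subsection{Our Results}

Our main result shows that a bounded number of candidates at a time is enough.

\begin{theorem}\label{thm:main}
For every $k\ge2$, there is a randomized $k$-tournament rule with metric distortion at most
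\[
\rho^\star+O\!\left(\frac{(\ln k)^{3/2}}{\sqrt k}\right),
\]
where the implied constant is absolute.
\end{theorem}

The rule adds a stage to Shah's random-size stable lotteries. It draws a list of random length from an equilibrium distribution and selects from the list by a runoff. Its definition does not mention $\rho^\star$. Hence any present or future upper bound for unrestricted rules holds for these rules too, up to the displayed error.

A $k$-tournament still has about $m^k$ entries when there are $m$ candidates. Our second result needs far less. A \emph{ballot} asks one uniformly random voter to rank a set of candidates of our choice.

\begin{theorem}\label{thm:ballots}
For every $\eps\in(0,1)$, there is an adaptive procedure with distortion at most $\rho^\star+\eps$ that uses $\poly(1/\eps)\,m\log m$ ballots in expectation, each on $O(\eps^{-2}\log^3(2/\eps))$ candidates. In expectation, it performs $\poly(1/\eps)\,m\log m$ operations, each an arithmetic step, an exponential evaluation, or a linear program of size $\poly(1/\eps)$.

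Conversely, for $m\ge2$, every procedure with finite distortion needs at least $m/k$ ballots of size at most $k$ on some profile.
\end{theorem}

These theorems close the gap between rules with limited information and the optimum. They do not narrow the numerical interval known to contain $\rho^\star$. Table~\ref{tab} summarizes the bounds.

\begin{table}[htb]
\centering
\begin{tabular}{@{}rll@{}}
\toprule
\multicolumn{3}{@{}l}{\emph{Upper bounds}}\\
\midrule
$3$ & $2$-tournament rules (tight) & \cite{GKM17,CRWW24}\\
$7/3$ & $3$-tournament rules (tight) & \cite{CFH26}\\
$2.1441$ & a random-size stable lottery ($11$-tournament) & \cite{Sha26}\\
$2.1248$ & a $g$-stable lottery & \cite{CFH26}\\
$\rho^\star+\widetilde O(k^{-1/2})$ & a random-size stable runoff ($k$-tournament) & this paper\\
\midrule
\multicolumn{3}{@{}l}{\emph{Lower bounds}}\\
\midrule
$2.1126$ & all randomized rules & \cite{CR22}\\
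$2.1232$ & $g$-stable lotteries & \cite{CFH26}\\
$2.136$ & random-size stable lotteries & \cite{Sha26}\\
\bottomrule
\end{tabular}
\caption{Distortion bounds for classes of randomized rules.}\label{tab}
\end{table}

\subsection{Technical Overview}

\paragraph{Random-size stable runoffs.}
Given a lottery on a short list $S$ and a challenger $o$, we measure the lottery's worst-case cost relative to $o$ using only the rankings of $S\cup\{o\}$. This \emph{local loss} ignores the other candidates, so it errs on the safe side. By a fixed-point argument, it suffices to bound the loss in \emph{self-play}, where the list and the challenger are drawn from the same distribution.

\paragraph{Self-play as a leave-one-out problem.}
The list and the challenger together form an election. Some lottery on that election has distortion about $\rho^\star$, but our runoff must commit before it sees the challenger. Since the draws are exchangeable, we need a runoff that changes little when a random entry is deleted. We obtain one by regularizing with entropy.

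\paragraph{Why a random number of draws helps.}
Deleting an entry also admits new metrics, as in the example above, so regularization alone does not give stability. However, deletion can only help the adversary. This monotonicity lets us charge the instability at length $j+1$ to the difference between the values of a bounded potential at lengths $j$ and $j+1$. With a truncated geometric length, these differences telescope.

\paragraph{Expensive candidates.}
Cost ratios are unbounded, so we cap them at $B$ and repair the winner afterwards, losing $O(1/B)$. The cap could introduce a large variance. We show that a best response to any distribution over metrics has second moment only $O(\log B)$, which gives the rate $\widetilde O(k^{-1/2})$.

\subsection{Related Work}

\paragraph{Tournament rules.}
Charikar, Ramakrishnan, Tan, and Wang \cite{CRTW25} introduce $k$-tournament rules and prove the deterministic counterpart of Theorem~\ref{thm:main}: distortion $3+\widetilde O(k^{-1/4})$. Their rule emulates a specific optimal deterministic rule. For randomized rules, they obtain distortion below $3$ at $k=3$, and Cai et al.\ \cite{CFH26} determine that case exactly. Bounded $k$ is a real restriction: even the plurality winner cannot be computed from such data \cite{HHT24}. Ballots listing each voter's top $t$ candidates are much weaker, since for fixed $t$ they force distortion $3-o(1)$ \cite{GAX17}.

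\paragraph{Stable lotteries.}
These originate in committee selection \cite{CJMW20}. We take the reduction to self-play from that work and from \cite{CRTW25}, and the random number of draws from \cite{Sha26}. The $g$-stable lotteries of \cite{CFH26} score a challenger by a fixed function of its rank. Our score depends on the whole distribution of rankings of the list.

\paragraph{Techniques.}
The offset description of worst-case metrics is due to \cite{CR22,CRWW24}. Our repair step serves the same purpose as the pruning in \cite{CRWW24,CRTW25} and the truncation in \cite{JP26}. The latter work compresses the support of a given lottery, using complete rankings. Leave-one-out arguments \cite{HLW94} and stability through regularization \cite{BE02} are standard in learning theory. In that setting, deleting one example leaves the losses of the others unchanged. Here it does not.

\section{Preliminaries}

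A profile $\sigma$ gives a strict ranking $\succ_v$ of a finite candidate set $C$, with $|C|=m\ge2$, for each voter $v$ in a finite electorate. We write $\E_v$ for the average over voters and $\sigma|_T$ for the restriction to $T\subseteq C$. A pseudometric $d$ on voters and candidates is \emph{consistent} if $a\succ_v b$ implies $d(v,a)\le d(v,b)$. The social cost is $\SC(c)=\E_v[d(v,c)]$.

\begin{definition}[Distortion and $k$-tournament rules]
A rule or procedure has distortion at most $\rho$ if its output $c$ satisfies $\E[\SC(c)]\le\rho\min_o\SC(o)$ for every profile and every consistent metric. The infimum over all randomized rules is $\rho^\star\le3$. A \emph{$k$-tournament rule} depends only on the distributions of rankings in $\sigma|_T$ for $|T|\le k$.
\end{definition}

Let $w(a,b)$ be the fraction of voters who prefer $a$ to $b$. If $w(a,b)>0$, then every consistent metric satisfies
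\begin{equation}\label{eq:pair}
\SC(a)\le\left(\frac2{w(a,b)}-1\right)\SC(b).
\end{equation}
This bound is standard \cite{ABEPS18}. Each voter preferring $a$ has $d(a,b)\le2d(v,b)$, so $w(a,b)d(a,b)\le2\SC(b)$. Moreover, $\SC(a)-\SC(b)\le(1-w(a,b))d(a,b)$.

A \emph{king} of a tournament is a vertex that reaches every other vertex in at most two steps. To find one, pick a uniformly random pivot, keep only the vertices that beat it, and repeat until none remain. The last pivot beats all earlier pivots, and every non-pivot loses to some pivot, so the last pivot is a king. The expected number of remaining vertices at least halves in each step, so at most $2m$ pairs are examined in expectation. By \eqref{eq:pair}, a king of the majority tournament on a set, with ties broken arbitrarily, costs at most $9$ times as much as any member of that set.

For an \emph{offset vector} $x\in\mathbb R_{\ge0}^T$, define, with all indices in $T$,
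\[
s_{v,c}(x)=\min_{j:\,c\succeq_v j}x_j,\qquad
\Delta_v(x)=\max_{i\succeq_v j}(x_i-x_j).
\]

\begin{proposition}[Biased metrics \cite{CR22,CRWW24}]\label{prop:biased}
If $x\in\mathbb R_{\ge0}^T$ and $x_o=0$, then some metric consistent with $\sigma|_T$ has $\SC(o)=\frac12\E_v[\Delta_v(x)]$ and $\SC(c)-\SC(o)=\E_v[s_{v,c}(x)]$ for all $c\in T$.
\end{proposition}

We write $H$ for entropy and $\KL$ for relative entropy. For probability vectors $p,q$ with $p>0$, and a vector $y$ with entries in $[0,M]$,
\begin{equation}\label{eq:change}
\ip yq\le\ip{y+y^2/M}{p}+M\,\KL(q\|p),
\end{equation}
where the square is entrywise. This follows from the Donsker--Varadhan inequality $\ip{y/M}q\le\KL(q\|p)+\ln\ip{e^{y/M}}p$, together with $e^t\le1+t+t^2$ on $[0,1]$ and $\ln(1+u)\le u$.

\section{Random-Size Stable Runoffs}\label{sec:runoffs}

Fix a profile and an even integer $k=2K$. Set
\[
B=\sqrt{\frac{k}{\ln k}},\qquad
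\beta=(4+\ln k)B,\qquad
A=54+24\ln B,\qquad
\alpha=\frac AB+\frac{\beta\ln k}{K}.
\]
Then $\alpha=O((\ln k)^{3/2}/\sqrt k)$. We assume that $k$ exceeds an absolute constant, so that $B\ge18$, $\ln k\ge4$, and $\alpha\le1$.

\paragraph{What a short list reveals.}
We first describe the adversary's options on a small set of candidates.

\begin{definition}[Local loss]
For $o\in T\subseteq C$, let
\[
X(T,o)=\bigl\{x\in[0,B-1]^T:\ x_o=0,\ \E_v[\Delta_v(x)]\le2\bigr\},
\qquad z_x(c)=1+\E_v[s_{v,c}(x)].
\]
The \emph{local loss} of a lottery $P$ on $S$ against a challenger $o\in C$ is
\[
R_S(P,o)=\max_{x\in X(S\cup\{o\},\,o)}\ip{z_x}{P}.
\]
\end{definition}

The set $X(T,o)$ is compact and contains $0$. The map $x\mapsto z_x$ is continuous, with entries in $[1,B]$. Both depend only on the distribution of rankings in $\sigma|_T$.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item[(a)] For $x\in X(T,o)$, some metric consistent with $\sigma|_T$ has $\SC(c)=z_x(c)$ for all $c\in T$. In this metric, $o$ is optimal and has cost $1$.
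\item[(b)] If $o\in S\subseteq T$ and $x\in X(T,o)$, then $x|_S\in X(S,o)$ and $z_{x|_S}\ge z_x$ on $S$.
\item[(c)] If $d$ is consistent with $\sigma$ and $\SC(o)=1$, then every lottery $P$ on $S$ satisfies
\[
\E_{c\sim P}[\min\{\SC(c),B-2\}]\le R_S(P,o).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the metric of Proposition~\ref{prop:biased} and move every voter away along a private new edge of length $1-\frac12\E_v[\Delta_v(x)]\ge0$.

For (b), restriction takes the maximum in $\Delta_v$ and the minimum in $s_{v,c}$ over fewer terms.

For (c), set $x_c=\min\{d(o,c),B-1\}$ on $S\cup\{o\}$. If $i\succeq_v j$, then $d(v,i)\le d(v,j)\le d(v,o)+d(o,j)$, and hence $d(o,i)-d(o,j)\le2d(v,o)$. Thus $\Delta_v(x)\le2d(v,o)$, so $x\in X(S\cup\{o\},o)$. If $d(o,c)\le B-1$, the cap does not affect $s_{v,c}(x)$. Then $d(v,c)\le d(v,o)+s_{v,c}(x)$, which gives $\SC(c)\le z_x(c)$. Otherwise, $s_{v,c}(x)\ge x_c-\Delta_v(x)$ gives $z_x(c)\ge B-2$.
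\end{proof}

\paragraph{The runoff.}
A \emph{list} may repeat candidates. We identify a list with its set of entries when convenient, and a distribution on its positions with the lottery it induces. In the runoff, each entry takes a turn as the optimal candidate. We minimize the total loss, with a small penalty on expensive outcomes and a reward for entropy.

\begin{definition}[Runoff and potential]
Let $f(z)=z+z^2/B$. For a list $T=(c_1,\dots,c_\ell)$ and a distribution $q$ on its positions, put
\[
F_i^T(q)=\max_{x\in X(T,c_i)}\sum_{j=1}^{\ell}q(j)f(z_x(c_j)),
\qquad
\Psi(T)=\min_q\Bigl\{\sum_{i=1}^{\ell}F_i^T(q)-\beta H(q)\Bigr\}.
\]
The objective is strictly convex. Its unique minimizer $p^T$ is the \emph{runoff} of $T$, and $\Psi(T)$ is the \emph{potential} of $T$.
\end{definition}

\paragraph{Random sample size.}
Let $\tau=k/\ln k$ and $r=1-1/\tau$. The number of draws $D$ has distribution
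\begin{equation}\label{eq:D}
\Pr[D=j]=\frac{r^{\,j-K}}{\tau(1-r^K)},\qquad j=K,\dots,2K-1.
\end{equation}
For a distribution $Q$ on $C$, let $S\sim Q^D$ be a list of $D$ independent draws from $Q$, and define
\[
L(o,Q)=\E_{S\sim Q^D}\bigl[R_S(p^S,o)\bigr],\qquad
L(Q)=\sum_{o\in C}Q(o)L(o,Q).
\]
We call $L(Q)$ the \emph{self-play loss}.

\begin{definition}[Random-size stable runoff]
The distribution $Q$ is \emph{stable} if $L(o,Q)\le L(Q)$ for every $o\in C$. Its \emph{random-size stable runoff} draws $S\sim Q^D$ and then draws a candidate from $p^S$.
\end{definition}

\begin{proposition}\label{prop:exist}
A stable distribution exists on every profile.
\end{proposition}

\begin{proof}
Each $L(o,Q)$ is a polynomial in $Q$. Let $e_o(Q)=\max\{0,L(o,Q)-L(Q)\}$ and $e(Q)=\sum_oe_o(Q)$. By Brouwer's theorem, the map $Q(o)\mapsto(Q(o)+e_o(Q))/(1+e(Q))$ has a fixed point. There, $e_o(Q)=e(Q)Q(o)$. If $e(Q)>0$, then every candidate in the support has $L(o,Q)>L(Q)$, contradicting the definition of $L(Q)$. So $e(Q)=0$.
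\end{proof}

\section{Bounding the Self-Play Loss via a Potential Function}

This section proves the following bound, which holds whether or not $Q$ is stable.

\begin{theorem}\label{thm:selfplay}
For every profile and every distribution $Q$ on $C$,
\[
L(Q)\le\frac{\rho^\star+\alpha}{1-k^{-1/2}}+2\alpha=\rho^\star+O(\alpha).
\]
\end{theorem}

\subsection{Best responses have light tails}

The next lemma is the only place where $\rho^\star$ enters the argument.

\begin{lemma}\label{lem:tail}
Let $(o,z)$ be a finitely supported random pair, where $o\in T$ and $z=z_x$ for some $x\in X(T,o)$. If $c\in T$ minimizes $\E[z(c)]$, then
\[
\E[z(c)]\le\rho^\star\qquad\text{and}\qquad\E[z(c)^2]\le A.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(a), each $z$ is the cost vector of a metric consistent with $\sigma|_T$, with minimum cost $z(o)=1$. For any lottery $P$ on $T$, the quantity $\E[z(c)]\le\E\ip zP$ is therefore at most the distortion of $P$ on $\sigma|_T$. Taking the infimum over $P$ proves the first bound.

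Fix $t\ge18$ with $\Pr[z(c)>t]>0$. Let $O$ be the set of candidates that occur as $o$ in outcomes with $z(c)>t$. By \eqref{eq:pair}, every $o\in O$ has $w(c,o)\le2/(t+1)$. Let $c'$ be a king of the majority tournament on $O$. Since $w(c',c)\ge(t-1)/(t+1)$, inequality \eqref{eq:pair} gives
\[
z(c')\le\Bigl(1+\frac4{t-1}\Bigr)z(c)
\]
in every outcome. In outcomes with $z(c)>t$, we also have $z(c')\le9z(o)=9\le z(c)/2$. Hence
\[
z(c')-z(c)\le\frac4{t-1}z(c)-\frac12z(c)\mathbf 1[z(c)>t].
\]
The left side has nonnegative expectation by the choice of $c$. Since $\E[z(c)]\le3$, it follows that $\E[z(c)\mathbf 1[z(c)>t]]\le24/(t-1)$ for all $t\ge18$. Therefore
\[
\E[z(c)^2]=\int_0^B\E\bigl[z(c)\mathbf 1[z(c)>t]\bigr]\,dt\le18\cdot3+24\ln B=A.\qedhere
\]
\end{proof}

\subsection{Deleting one entry}

For a list $T=(c_1,\dots,c_\ell)$, let $T^{-i}$ omit position $i$. Let $q_i$ be the runoff of $T^{-i}$, viewed as a distribution on the positions of $T$. The \emph{instability} of $T$ is
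\[
\kappa(T)=\frac1\ell\sum_{i=1}^{\ell}\KL(q_i\|p^T).
\]

\begin{lemma}\label{lem:delete}
Every list $T$ of length $\ell$, with $K\le\ell\le2K$, satisfies
\begin{align}
0\le\frac{\Psi(T)}\ell&\le\rho^\star+\alpha,\label{eq:range}\\
\frac1\ell\sum_iR_{T^{-i}}(q_i,c_i)&\le\frac{\Psi(T)}\ell+\alpha+B\kappa(T),\label{eq:loo}\\
(B\ln k)\,\kappa(T)&\le\frac1\ell\sum_i\Psi(T^{-i})-\frac{\ell-1}{\ell}\Psi(T)+2\alpha.\label{eq:drop}
\end{align}
\end{lemma}

\begin{proof}
Write $p=p^T$ and $\kappa_i=\KL(q_i\|p)$.

\emph{Step 1: a saddle point.} Let $U_i$ be the convex hull of the vectors $(f(z_x(c_j)))_{j\le\ell}$ for $x\in X(T,c_i)$. It is compact, and $F_i^T(q)=\max_{u\in U_i}\ip uq$. The function $\sum_i\ip{u_i}q-\beta H(q)$ is continuous, convex in $q$, and linear in $(u_i)\in\prod_iU_i$. By the minimax theorem, there are $u_i\in U_i$ such that $F_i^T(p)=\ip{u_i}p$ for all $i$, and $p$ minimizes this function over $q$. Thus $p(j)\propto\exp(-\sum_iu_i(j)/\beta)$. In particular, $p>0$, and every $q$ satisfies
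\begin{equation}\label{eq:gibbs}
\sum_i\ip{u_i}q-\beta H(q)=\Psi(T)+\beta\KL(q\|p).
\end{equation}
Write $u_i(j)=\E_{x\sim\nu_i}[f(z_x(c_j))]$ for a finitely supported distribution $\nu_i$ on $X(T,c_i)$.

\emph{Step 2: the loss on the full list.} Define
\[
g(j)=\frac1\ell\sum_i\E_{\nu_i}[z_x(c_j)],\qquad
h(j)=\frac1\ell\sum_i\E_{\nu_i}[z_x(c_j)^2],\qquad
G=\frac1\ell\sum_iF_i^T(p).
\]
Then $G=\ip gp+\ip hp/B$. Let $j^\star$ minimize $g$. Apply Lemma~\ref{lem:tail} to the pair $(c_i,z_x)$ with $i$ uniform and $x\sim\nu_i$. This gives $g(j^\star)\le\rho^\star$ and $h(j^\star)\le A$. Taking $q$ to be the point mass at $j^\star$ in \eqref{eq:gibbs}, we obtain
\[
\Psi(T)/\ell\le g(j^\star)+A/B,
\]
which proves the upper bound in \eqref{eq:range}. Since $H(p)\le\ln k$,
\begin{equation}\label{eq:G}
G=\frac{\Psi(T)+\beta H(p)}\ell\le\frac{\Psi(T)}\ell+\frac{\beta\ln k}K\le\min\Bigl\{\frac{\Psi(T)}\ell,\ g(j^\star)\Bigr\}+\alpha.
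\end{equation}
As $G\ge1\ge\alpha$, this also proves the lower bound in \eqref{eq:range}. Finally, $\ip gp\ge g(j^\star)$, so \eqref{eq:G} gives
\begin{equation}\label{eq:second}
\ip hp/B\le\alpha.
\end{equation}

\emph{Step 3: the loss against the deleted entry.} For $x\in X(T,c_i)$, apply \eqref{eq:change} with $y(j)=z_x(c_j)$ and $M=B$. It gives $\ip y{q_i}\le F_i^T(p)+B\kappa_i$. Maximizing over $x$, averaging over $i$, and using \eqref{eq:G} proves \eqref{eq:loo}.

\emph{Step 4: the change in potential.} Let $l\ne i$. By Lemma~\ref{lem:local}(b) and the monotonicity of $f$, the term of entry $c_l$ in the objective of $T^{-i}$, evaluated at $q_i$, is at least $F_l^T(q_i)\ge\ip{u_l}{q_i}$. Hence, by \eqref{eq:gibbs},
\[
\Psi(T^{-i})\ge\sum_{l\ne i}\ip{u_l}{q_i}-\beta H(q_i)
=\Psi(T)+\beta\kappa_i-\ip{u_i}{q_i}.
\]
Because $f(z)\le2z$ on $[0,B]$, we have $u_i(j)\le2B$. By Jensen's inequality, $u_i(j)^2\le4\E_{\nu_i}[z_x(c_j)^2]$. Applying \eqref{eq:change} with $y=u_i$ and $M=4B$, and then \eqref{eq:second}, gives
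\[
\frac1\ell\sum_i\ip{u_i}{q_i}\le G+\frac{\ip hp}B+4B\kappa(T)\le G+\alpha+4B\kappa(T).
\]
The last two displays yield
\[
(\beta-4B)\,\kappa(T)\le\frac1\ell\sum_i\Psi(T^{-i})-\Psi(T)+G+\alpha.
\]
Since $\beta-4B=B\ln k$ and $G\le\Psi(T)/\ell+\alpha$, this proves \eqref{eq:drop}.
\end{proof}

\subsection{From one length to all lengths}

\begin{proof}[Proof of Theorem~\ref{thm:selfplay}]
For $S\sim Q^j$ and an independent $o\sim Q$, put
\[
\psi_j=\E[\Psi(S)]/j,\qquad L_j=\E[R_S(p^S,o)].
\]
Fix $K\le j<2K$ and let $T\sim Q^{j+1}$. Each pair $(T^{-i},c_i)$ has the same distribution as $(S,o)$. Taking expectations in \eqref{eq:loo} and \eqref{eq:drop} gives
\[
L_j\le\psi_{j+1}+\alpha+B\E[\kappa(T)],\qquad
0\le(B\ln k)\E[\kappa(T)]\le j(\psi_j-\psi_{j+1})+2\alpha.
\]
The rightmost expression is nonnegative, so we may multiply it by $k/j\in[1,2]$. Dividing by $\ln k\ge4$ then gives $B\E[\kappa(T)]\le\tau(\psi_j-\psi_{j+1})+\alpha$. Consequently,
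\[
L_j\le\tau(\psi_j-r\psi_{j+1})+2\alpha.
\]
Under the distribution \eqref{eq:D}, these bounds telescope:
\[
L(Q)=\sum_j\Pr[D=j]\,L_j\le\frac{\psi_K-r^K\psi_{2K}}{1-r^K}+2\alpha.
\]
By \eqref{eq:range}, $\psi_K\le\rho^\star+\alpha$ and $\psi_{2K}\ge0$. Finally, $r^K\le e^{-K/\tau}=k^{-1/2}$.
\end{proof}

\section{A Rule With Metric Distortion \texorpdfstring{$\rho^\star+\widetilde O(k^{-1/2})$}{Near the Optimum}}

The local loss controls only costs capped at $B-2$. We remove the cap using pairwise comparisons. For later use, we allow the comparisons to be inexact.

\begin{definition}[Repair]
Let $\delta=2/(B-1)$. Suppose we have estimates $\hat w(a,b)\in[0,1]$ with $\hat w(a,b)+\hat w(b,a)=1$. The \emph{repair} $\hat c$ of a candidate $c$ is a king of the $\hat w$-majority tournament on
\[
N(c)=\{c\}\cup\{a:\hat w(a,c)>1-\delta\}.
\]
\end{definition}

\begin{lemma}\label{lem:repair}
Suppose $Y\ge1$ and $\hat w(a,b)\le Yw(a,b)$ whenever $\hat w(a,b)\ge\delta$. Then every consistent metric and all candidates $c,o$ satisfy
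\[
\SC(\hat c)\le Y^4\,\frac{B+1}{B-3}\,\min\{\SC(c),\,(B-2)\SC(o)\}.
\]
\end{lemma}

\begin{proof}
For $u\in(0,1]$, we have $2Y/u-1\le(2Y-1)(2/u-1)\le Y^2(2/u-1)$. So whenever $\hat w(a,b)\ge\delta$, inequality \eqref{eq:pair} holds with $\hat w$ in place of $w$, up to a factor $Y^2$. Since $\hat c\in N(c)$,
\[
\SC(\hat c)\le Y^2\,\frac{1+\delta}{1-\delta}\,\SC(c)=Y^2\,\frac{B+1}{B-3}\,\SC(c).
\]
If $o\in N(c)$, the king property gives $\SC(\hat c)\le9Y^4\SC(o)$, and $9\le B-2$. Otherwise $\hat w(c,o)\ge\delta$, so $\SC(c)\le Y^2(B-2)\SC(o)$. Both cases give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k$ below any absolute constant, a king of the majority tournament suffices. For odd $k$, we use $k-1$. So assume the setting of Section~\ref{sec:runoffs}.

The rule takes the lexicographically first stable $Q$, which exists by Proposition~\ref{prop:exist} and compactness. It draws $c$ from the random-size stable runoff of $Q$ and returns the repair of $c$ with $\hat w=w$. Each list has at most $k-1$ entries, so every quantity involved depends on sets of at most $k$ candidates. This is therefore a $k$-tournament rule.

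Fix a consistent metric with optimal candidate $o$. If $\SC(o)=0$, Lemma~\ref{lem:repair} gives $\SC(\hat c)=0$. Otherwise, scale so that $\SC(o)=1$. By Lemma~\ref{lem:repair} with $Y=1$, Lemma~\ref{lem:local}(c), and stability,
\[
\E[\SC(\hat c)]\le\frac{B+1}{B-3}\,L(o,Q)\le\frac{B+1}{B-3}\,L(Q).
\]
Theorem~\ref{thm:selfplay} and $1/B\le\alpha$ bound this by $\rho^\star+O(\alpha)$.
\end{proof}

\section{Near-Linearly Many Ballots}

We now prove Theorem~\ref{thm:ballots}. Choose an even $k=O(\eps^{-2}\log^3(2/\eps))$ that meets the assumptions of Section~\ref{sec:runoffs} and has $\alpha\le\eps$. We obtain distortion $\rho^\star+O(\eps)$; rescaling $\eps$ gives the theorem. Voters are sampled independently, with replacement.

\subsection{Estimating local losses and repairs}

\begin{lemma}\label{lem:estimate}
Let $|S|\le k-1$ and $o\in C$. Let $\widehat R_S(\cdot,o)$ be the local loss in the election formed by $N$ random voters' rankings of $S\cup\{o\}$. For some $N=O(kB^4\eps^{-2}\log(B/\eps))$,
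\[
\E\Bigl[\sup_P\bigl|\widehat R_S(P,o)-R_S(P,o)\bigr|\Bigr]\le\eps.
\]
\end{lemma}

\begin{proof}
Let $T=S\cup\{o\}$. Let $\xi$ be the largest difference between the sample average and the true average of $\Delta_v(x)$ or $s_{v,c}(x)$, over $x\in[0,B-1]^T$ and $c\in T$. If $x$ is feasible in one of the two elections, then $x/(1+\xi/2)$ is feasible in the other. By homogeneity, the objective falls by at most $\xi+(B-1)\xi/2\le B\xi$. So the supremum is at most $B\xi$.

The at most $k+1$ functions take values in $[0,B]$ and are $2$-Lipschitz in the maximum norm. Round $x$ down to a grid of mesh $\zeta=\eps/(8B)$. Hoeffding's maximal inequality gives
\[
\E[\xi]\le4\zeta+B\sqrt{\frac{\ln\bigl(2(k+1)(B/\zeta+1)^k\bigr)}{2N}},
\]
which is at most $\eps/B$ for the stated $N$.
\end{proof}

A failed repair can be arbitrarily expensive, so a small failure probability is not enough. We bound a moment of the error instead.

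\begin{lemma}\label{lem:sampledrepair}
Using $O(B^3m\log m)$ two-candidate ballots in expectation, one can turn any $c$ into a candidate $\hat c$ such that, for every consistent metric and every $o$,
\[
\E[\SC(\hat c)]\le(1+O(1/B))\min\{\SC(c),(B-2)\SC(o)\}.
\]
\end{lemma}

\begin{proof}
Estimate each pair from $M$ ballots, drawn only when that pair is first needed. Computing $N(c)$ and a king examines at most $3m$ pairs in expectation. For the analysis, regard all the estimates as drawn in advance, and let $Y$ be the smallest value allowed in Lemma~\ref{lem:repair}.

The function $\varphi(y)=\ln y-1+1/y$ is increasing on $[1,\infty)$. For a pair with true share $w>0$ and $t=\max\{\delta,yw\}$, the Chernoff bound gives
\[
\Pr[\hat w\ge t]\le e^{-Mt\varphi(t/w)}\le e^{-M\delta\varphi(y)}.
\]
If $w=0$, then $\hat w=0$. The function $s\mapsto\varphi(e^s)/s$ is increasing, and is at least $s/3$ on $(0,1]$. Since $\ln(1+\delta)\ge3\delta/4$, we get $\varphi(y)\ge(\delta/4)\ln y$ for $y\ge1+\delta$. For such $y$, a union bound gives $\Pr[Y>y]\le m^2y^{-b}$, where $b=M\delta^2/4$.

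Choose $M=O(\delta^{-3}\log m)$ so that $b\ge4+(4+4\ln m)/\delta$. Then
\[
\E[Y^4]\le(1+\delta)^4+\frac{4m^2(1+\delta)^{4-b}}{b-4}\le(1+\delta)^4+\delta.
\]
Lemma~\ref{lem:repair} finishes the proof.
\end{proof}

\subsection{The procedure}

We replace the fixed point by exponential weights over challengers. Let $J=\lceil B^2\eps^{-2}\ln m\rceil$, and let $Q_1$ be uniform on $C$. For $t=1,\dots,J$:
\begin{enumerate}
\item Draw a list $S_t\sim Q_t^{k-1}$.
\item For each $o\in C$, collect $N$ fresh ballots on $S_t\cup\{o\}$. Write $\widehat R_t(\cdot,o)$ for the resulting estimate of the local loss.
\item Find a lottery $P_t$ on $S_t$ that minimizes $\sum_oQ_t(o)\widehat R_t(P,o)$ to within $\eps$.
\item Set $Q_{t+1}(o)\propto Q_t(o)\exp\bigl(\eta\widehat R_t(P_t,o)\bigr)$, where $\eta=\sqrt{8\ln(m)/J}/B$.
\end{enumerate}
Finally, choose $t$ uniformly, draw $c\sim P_t$, and repair $c$ using Lemma~\ref{lem:sampledrepair}.

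\begin{proof}[Proof of Theorem~\ref{thm:ballots}]
\emph{Distortion.} Condition on $Q_t$, and let $S'$ consist of the first $D$ entries of $S_t$, with $D$ drawn independently. The runoff $p^{S'}$ is a lottery on $S_t$. By Lemma~\ref{lem:local}(b), $R_{S_t}(p^{S'},o)\le R_{S'}(p^{S'},o)$ for every $o$. Theorem~\ref{thm:selfplay} and Lemma~\ref{lem:estimate} therefore give
\[
\E\Bigl[\sum_oQ_t(o)\widehat R_t(P_t,o)\Bigr]\le\rho^\star+O(\eps).
\]
The estimates lie in $[0,B]$. The regret bound for exponential weights \cite[Theorem~2.2]{CBL06} states that, for every realization,
\[
\max_o\frac1J\sum_t\widehat R_t(P_t,o)\le\frac1J\sum_t\sum_oQ_t(o)\widehat R_t(P_t,o)+B\sqrt{\frac{\ln m}{2J}}.
\]
The last term is at most $\eps$. Using Lemma~\ref{lem:estimate} again, every fixed $o$ satisfies
\[
\E\Bigl[\frac1J\sum_tR_{S_t}(P_t,o)\Bigr]\le\rho^\star+O(\eps).
\]
Take $o$ to be optimal in the true metric. If $\SC(o)=0$, the repaired candidate has cost zero. Otherwise, Lemmas~\ref{lem:local}(c) and~\ref{lem:sampledrepair} give distortion $\rho^\star+O(\eps)$.

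\emph{Resources.} The expected number of ballots is $JmN+O(B^3m\log m)=\poly(1/\eps)\,m\log m$. Evaluating $\widehat R_t(P,o)$ is a linear program of size $\poly(k,N)$. Its variables are $x_c$, $s_{v,c}$, and $\Delta_v$, and the minima and maxima become constraints $s_{v,c}\le x_j$ and $\Delta_v\ge x_i-x_j$. An optimal $x$ supplies a subgradient in $P$ with entries in $[1,B]$. Step~3 thus takes $O(B^2\eps^{-2}\log k)$ iterations of mirror descent, each solving $m$ such programs. The operation count follows.

\emph{Lower bound.} Consider unanimous profiles. All voters may sit at their common favorite, at distance $1$ from every other candidate. A procedure with finite distortion must therefore return that favorite with probability one. Suppose that, with positive probability, it stops without having placed some candidate $c$ on any ballot. The same run can occur when all voters move $c$ to the top, and when all move $c$ to the bottom. Its output is wrong in one of these two cases. Hence every candidate must appear on a ballot, which requires at least $m/k$ ballots.
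\end{proof}

\section{Discussion}

The barriers proved for stable lotteries do not extend to all rules that examine few candidates at a time. Once the sample is used for a runoff, lists of bounded length come arbitrarily close to the optimum. The price is simplicity: our runoff optimizes over offsets, and the constants are far too large for practical use.

Two gaps remain. The first is the value of $\rho^\star$, which we leave open. The second is the rate in Theorem~\ref{thm:main}. We know of no lower bound on the excess distortion for large $k$, and some finite $k$ might already attain $\rho^\star$ exactly. It would also be interesting to know whether it suffices to ask each voter only for her favorite member of the list, as stable lotteries do.

\section*{AI Disclosure}
This manuscript, including its proofs, was produced by an AI system. No proof relies on a computer calculation.

\end{document}
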